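\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{A resolution over $\Z$ of the resultant locus,\\
and the symmetry $p\leftrightarrow 1/p$ for $p$-adic polynomials}
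\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a log resolution, by an algebraic space smooth and proper over $\Z$, of the locus of tuples of binary forms of which some two share a root. It follows that the symmetry $p\leftrightarrow1/p$ in the factorisation statistics of $p$-adic polynomials is Poincar\'e duality at every prime, wild primes included, and that it extends to all joint moments of resultants.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_r$ be binary forms of degrees $n_1,\dots,n_r$, each taken up to scalars. The map $(f_1,\dots,f_r)\mapsto f_1\cdots f_r$ has Jacobian $\prod_{i<j}\Res(f_i,f_j)$. The factorisation of a random $p$-adic polynomial is therefore governed by the singular hypersurface on which this product vanishes, the \emph{resultant locus}. In this paper, we construct a log resolution of the resultant locus that has good reduction at every prime. This solves a problem left open by Asvin G, Wei and Yin \cite{AWY}. It also explains geometrically why the densities of Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} obey a single formula at all primes, and why that formula is invariant under $p\mapsto1/p$.

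The construction works in the following generality. Let $C$ be a smooth quasi-projective curve over a noetherian scheme $S$, and let
\[P=\Sym^{n_1}C\times_S\cdots\times_S\Sym^{n_r}C,\qquad n=n_1+\cdots+n_r\ge2 .\]
We call $1,\dots,r$ \emph{colours}, and fix a simplicial complex $\Sigma$ having the colours as its vertices. A tuple of effective divisors $D=(D_1,\dots,D_r)$ is \emph{admissible} if, for every point $x$, the set $\{i:x\in D_i\}$ is a face of $\Sigma$. Let $U\subset P$ be the open set of admissible tuples, and let $\Gamma$ be the group of permutations of the colours that preserve $\Sigma$ and the degrees. If $C=\PP^1$ and $\Sigma$ has no edges, then $P\setminus U$ is the resultant locus.

\begin{theorem}\label{thm:main}
With this notation:
\begin{itemize}
\item[{\rm(a)}] There is an algebraic stack $\cN$, smooth over $S$ with finite diagonalisable stabilisers, and a proper morphism $\cN\to P$ that is an isomorphism over $U$, such that $\cN\setminus U$ is a simple normal crossings divisor relative to $S$. It is the moduli stack of the normalised stable towers of Definition~\ref{def:tower}.
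\item[{\rm(b)}] There is an algebraic space $Y$ with an action of $\Gamma$, smooth over $S$, and a proper equivariant morphism $Y\to P$ that is an isomorphism over $U$, such that $Y\setminus U$ is a union of smooth $\Gamma$-stable divisors with simple normal crossings relative to $S$.
\end{itemize}
\end{theorem}

Now let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\cO$ and residue field $\F_q$. For independent Haar-random primitive forms $f_i$ over $\cO$ of degrees $n_i\geq 1$, and real numbers $s_{ij}\ge0$, set
\[Z(F;s)={\mathbb E}\prod_{i<j}|\Res(f_i,f_j)|^{s_{ij}} .\]
For a splitting type $\sigma=(d_1^{e_1}\cdots d_t^{e_t})$ of degree $n$, let $\rho(n,\sigma;F)$ be the density of polynomials of degree $n$ over $\cO$ whose irreducible factors define fields with residue degrees $d_j$ and ramification indices $e_j$.

\begin{theorem}\label{thm:zeta}
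The following hold for every $F$.
\begin{itemize}
\item[{\rm(a)}] There is a rational function $W(X,u)$ over $\Q$, in variables $X$ and $u=(u_{ij})$ and depending only on the degrees, such that
\[Z(F;s)=W(q,q^{-s})\qquad\text{and}\qquad W(1/X,1/u)=W(X,u).\]
\item[{\rm(b)}] The density $\rho(n,\sigma;F)$ is a fixed $\Q(q)$-linear combination of twisted Frobenius traces on the cohomology of finitely many algebraic spaces that are smooth and proper over $\Z$. It is a rational function of $q$ alone, and Poincar\'e duality for these spaces gives its invariance under $q\mapsto1/q$.
\end{itemize}
\end{theorem}

We do not prove that $Y$ can be chosen projective over $P$; the applications do not need this.

\subsection{Relation to previous work}

Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} showed that the distribution of the number of roots of a random $p$-adic polynomial is given by rational functions of $p$ invariant under $p\mapsto1/p$. They conjectured the same for $\rho(n,\sigma;\Q_p)$, and asked whether the symmetry has a common explanation with the functional equation of Denef and Meuser \cite{DM}. That functional equation comes from Poincar\'e duality on a log resolution. It therefore applies only at primes where the resolution has good reduction, whereas the formulas of \cite{BCFG} have no exceptional primes.

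For tame splitting types, rationality is due to Del Corso and Dvornicich \cite{DD} and to Yin \cite{Yin}, and the symmetry was deduced from Poincar\'e duality in \cite{AWY}. The authors of \cite{AWY} point out that a resolution of the resultant locus over $\Z$ by a smooth algebraic space would cover the wild primes too. An earlier version of their paper claimed such a resolution, but the claim was withdrawn when a gap was found at the wild primes. The wild case of the conjecture has since been proved by a different method in a companion paper \cite{Comp}. Thus the rationality and symmetry of $\rho$ are already known. What is new here is Theorem~\ref{thm:main}, Theorem~\ref{thm:zeta}(a), and the cohomological formula at all primes in Theorem~\ref{thm:zeta}(b). The route from a resolution to the densities is that of \cite{AWY}.

When $C=\PP^1$, the degrees are equal and $\Sigma$ is the boundary of a simplex, $U$ is, up to a torus torsor, the space of maps to $\PP^{r-1}$ that meet the open torus. Hu, Lin and Shao \cite{HLS} compactified the space of maps to $\PP^{r-1}$ by blow-ups like those for complete collineations; this includes the resultant of two forms of equal degree. Cela and Lian \cite{CL} study a related construction for certain blow-ups of projective space.

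For general $\Sigma$, the natural approach is to order the roots, pass to the space of Fulton and MacPherson \cite{FM} or of Ulyanov \cite{Ul}, and divide by $\prod S_{n_i}$. At small primes this produces wild quotient singularities. Our moduli problem removes the wild automorphisms, after which Bergh's theorem \cite{Bergh} removes the tame ones. It borrows the use of levels from \cite{Ul} and from Li's expanded degenerations \cite{Li}. The coordinates in \S\ref{sec:models} are modelled on MacLane's key polynomials \cite{ML}.

\subsection{Examples}

\subsubsection{Two linear forms}
If $n_1=n_2=1$, then
\[W(X,u)=\frac{X^2-u}{(X+1)(X-u)}.\]
Taking $s=1$ recovers $\rho(2,(11);F)=1/2$.

\subsubsection{Two quadratic forms}\label{sec:quad}
Let $f_1=x^2+\epsilon x$ and $f_2=f_1+\epsilon^2$, with $\epsilon\to0$. The usual way to separate the roots is to put $x=\epsilon y$. This gives a new line carrying $y^2+y$ and $y^2+y+1$. The line has the automorphism $y\mapsto-1-y$, which is wild in characteristic~$2$.

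We discard this limit, because it is a pullback along $y\mapsto y^2+y$. Instead we adjoin $w=f_1/\epsilon^2$. The new component is then a line over the double point $x^2=0$, and on it the two forms become $w$ and $w+1$.

\subsubsection{Rational curves on toric varieties}
\begin{corollary}
Let $V$ be a smooth projective split toric variety over $\Z$. The space of maps $\PP^1\to V$ of a given class that meet the open torus is the complement of a relative simple normal crossings divisor in a smooth proper algebraic space over $\Z$.
\end{corollary}

Indeed, let $\Sigma$ be given by the fan, and let the $n_i$ be the degrees on the boundary divisors. By \cite{Cox}, the space of maps is the restriction to $U$ of a torsor over $P$ under the torus of $V$. The associated $V$-bundle over $Y$ is the required compactification.

\subsection{Methods and organization of the paper}

In Section~\ref{sec:prelim}, we define towers. A tower separates the colours by repeatedly attaching lines along divisors, which may be nonreduced. Towers form a smooth stack with normal crossings boundary by construction. A tower is stable if none of its lines, together with everything attached to it, is a pullback along a polynomial of degree greater than one. L\"uroth's theorem shows that stable towers have no wild automorphisms.

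In Section~\ref{sec:proof}, we show that stable limits exist and are unique. For uniqueness, we restrict to discs and argue by induction on the radius. For existence, we show that the move in \S\ref{sec:quad} improves any unstable limit, and then find a best limit by compactness. Theorem~\ref{thm:main} follows. Section~\ref{sec:zeta} contains the proof of Theorem~\ref{thm:zeta}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We fix $\Sigma$, $n$ and $N=n!$. For the sake of induction, we allow tuples $D$ of any total degree $\deg D\le n$.

A \emph{curve} is a flat, finitely presented family of pure relative dimension one that is quasi-projective locally on the base. Its fibres may be nonreduced or disconnected. A \emph{divisor} on a curve is an effective Cartier divisor $G$ that is finite and flat over the base, and $N_G$ is its normal bundle. Divisors form an open subscheme $\Div$ of the Hilbert scheme of points. It is smooth over the base, even for a singular curve, because $H^1(G,N_G)=0$.

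\subsection{Dilatations}

A \emph{centre} on a curve $C$ is a tuple $G=(G_2,\dots,G_n)$ of pairwise disjoint, possibly empty, divisors. Points of $G_m$ have \emph{weight} $m$. Given a function $t$ on the base, put $\tau_m=t^{N/m}$.

We define $C[G,t]\to C$ locally. Let $V\subset C$ be an open set on which $G$ consists of $G_m=\{g=0\}$ alone. Over $V$, take the open subset of $\{\tau_my_0=gy_1\}\subset V\times\PP^1$ where $g\ne0$ or $y_1\neq0$. This is the union of
\[V\setminus G\qquad\text{and}\qquad\Spec\cO_V[y]/(\tau_my-g).\]
Then $C[G,t]$ is a curve, and its formation commutes with base change. It equals $C$ if $t$ is a unit. If $t=0$, it is the disjoint union of $C\setminus G$ and the total space of $N_G$. If $t$ is a nonzerodivisor, it is an open subset of the blow-up of the ideals $(g,\tau_m)$, and it depends on $G$ only through these ideals.

\begin{lemma}\label{lem:dil}
Let $C$ be a curve over a locally noetherian algebraic stack $\mathcal S$, and let $\Delta=\{t=0\}$ be an effective Cartier divisor on $\mathcal S$. There is a smooth morphism $\mathcal D\to\mathcal S$ with affine diagonal, a curve $C'$ over $\mathcal D$ mapping to $C$, and a smooth surjection to $\mathcal D$ from the space of centres, on which $C'$ becomes $C[G,t]$. Moreover:
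\begin{itemize}
\item[{\rm(a)}] $\mathcal D\to\mathcal S$ is an isomorphism away from $\Delta$.
\item[{\rm(b)}] Over a base on which $t$ is a nonzerodivisor, centres $G$ and $G'$ are isomorphic in $\mathcal D$ if and only if $G_m\equiv G'_m\pmod{\tau_m}$ for all $m$. The isomorphism is then unique.
\item[{\rm(c)}] Over a base on which $t=0$, an object of $\mathcal D$ is a centre $G$ together with an $N_G$-torsor $L\to G$, and $C'=(C\setminus G)\sqcup L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal R_m$ be the affine blow-up of $\Div\times_{\mathcal S}\Div$ obtained by adjoining $I/\tau_m$, where $I$ is the ideal of the diagonal (compare \cite[\S3.2]{BLR}). Near the diagonal it is given in \'etale coordinates by $a'-a=\tau_mb$. Away from the diagonal it is the locus $t\ne0$. Hence both projections to $\Div$ are smooth.

On a base where $t$ is a nonzerodivisor, $\mathcal R_m$ represents congruence modulo $\tau_m$. Since $t$ is a nonzerodivisor on $\mathcal R_m$ and on its fibre powers over $\Div$, this makes $\mathcal R_m$ a smooth groupoid. Restrict $\prod_m\mathcal R_m$ to the open set of centres, and let $\mathcal D$ be the quotient stack. The curve $C[G,t]$ descends because it depends only on the ideals $(g,\tau_m)$. Parts (a) and (b) are immediate.

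Over $t=0$, the groupoid is the tangent bundle of the space of centres, with fibre $H^0(G,N_G)$. Replacing $g$ by $g+\tau_mb$ replaces $y$ by $y+b$, so this group acts on $N_G$ by translations. This gives (c).
\end{proof}

\subsection{Towers}\label{sec:towers}

Let $h\ge0$, and let $\Delta_j=\{t_j=0\}$, for $1\le j\le h$, be the coordinate divisors on $\mathcal A=S\times[\A^1/\G_m]^h$. Starting from the smooth curve $C_0=C$, apply Lemma~\ref{lem:dil} to $\Delta_1,\dots,\Delta_h$ in turn. Then adjoin divisors $D_1,\dots,D_r$ of given degrees on the last curve. The resulting stack is smooth over $\mathcal A$ and has affine diagonal. Over a strictly henselian local ring, a point is represented by \emph{parameters} $t_j$, centres $G^j$ on $C_{j-1}$, curves
\[C_j=C_{j-1}[G^j,t_j]\qquad(1\le j\le h),\]
and divisors $D_i$ on $C_h$. Unless we say otherwise, isomorphisms keep the parameters fixed.

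Consider a point $T$ over an algebraically closed field $k$. Level $j$ is \emph{active} if $t_j=0$. A \emph{vertex} is a point $\xi$ of the centre at an active level $j$. Let $G_\xi$ be the connected component of $G^j$ at $\xi$; its degree is the \emph{length} of $\xi$. Let $L_\xi\cong\A^1_k$ be the fibre of $C_j$ over the reduced point $\xi$.

The part of $C_j$ over $G_\xi$ is open and closed, and is flat over $G_\xi$. A Cartier divisor on a flat scheme over an Artin ring is again flat. So, inductively, the parts of all later curves, centres and divisors above $\xi$ are flat over $G_\xi$. Restricting them to the reduced point gives an object $T_\xi$ of the same kind on the line $L_\xi$, with levels $j+1,\dots,h$. We call it the \emph{fibre} of $T$ at $\xi$.

If $C=\A^1$ and $\phi\in k[y]$ is nonconstant, base change along the finite flat map $\phi$ defines a pullback $\phi^*T$. It has the same fibres as $T$.

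\begin{definition}\label{def:tower}
We call $T$ a \emph{tower} if the following hold.
\begin{itemize}
\item[(T1)] The tuple $D$ is admissible on $C_h$.
\item[(T2)] For each vertex $\xi$, the divisors of $T_\xi$ have total degree equal to the weight of $\xi$, and the set of colours occurring in $T_\xi$ is not a face of $\Sigma$.
\item[(T3)] If $j<j'$ are active, then every point of $G^{j'}$ lies over a point of $G^j$.
\end{itemize}
A tower on $\A^1$ is \emph{primitive} if it is not isomorphic to any $\phi^*T'$ with $\deg\phi>1$. A tower is \emph{stable} if all its fibres $T_\xi$ are primitive. It is \emph{normalised} if $h=\deg D-1$ and the integer
\begin{equation}\label{eq:e}
e_j=\deg D-\sum_m(m-1)\deg G^j_m
\end{equation}
equals $j$ at each active level $j$. A family has one of these properties if all its geometric fibres do.
\end{definition}

The fibres of a stable tower are stable towers, and $\phi^*T$ is a (stable) tower if and only if $T$ is.

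Centres and divisors are finite over the base, and over $\Delta_j$ the degrees of $T_\xi$ are locally constant along $G^j$. Hence (T1)--(T3) and normalisation are open conditions. By (T2), an active centre has degree at most $n$, and an inactive centre may be taken empty. So the stack $\cT$ of towers with given $h$ and given degrees is of finite type over $S$. Pushing the $D_i$ forward to $C$, by the norm, defines a morphism $\cT\to P$.

\subsection{L\"uroth's theorem and automorphisms}

We use L\"uroth's theorem in the following form, valid in any characteristic \cite[Chapter 1]{Sch}. A subfield of $k(y)$ containing $k$ and a nonconstant polynomial equals $k(\phi_0)$ for some polynomial $\phi_0$, and $k(\phi_0)\cap k[y]=k[\phi_0]$.

\begin{lemma}\label{lem:luroth}
Let $T$ be a stable tower over an algebraically closed field $k$.
\begin{itemize}
\item[{\rm(a)}] The automorphism group scheme of $T$ is trivial.
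\end{itemize}
Suppose also that $C=\A^1$ and $\deg D>0$.
\begin{itemize}
\item[{\rm(b)}] There is a polynomial $\phi_0$ such that $T$ has the form $\phi^*T'$ if and only if $\phi_0\in k[\phi]$. In that case $T'$ is unique up to isomorphism, and it is primitive if and only if $k[\phi]=k[\phi_0]$.
\item[{\rm(c)}] If $T$ is primitive, then its stabiliser scheme in the translation group $\G_a$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of active levels. If there are none, the argument below applies with $G$ empty. Otherwise let $G$ be the first active centre. Let $\cY$ be the algebraic $k$-stack of $\G_a$-torsors equipped with a tower on the remaining levels, with the given parameters.

By Lemma~\ref{lem:dil}(c), (T3) and the flatness noted above, a tower over an Artin local $k$-algebra consists of $G$, the parts of the $D_i$ on $C\setminus G$, and an $N_G$-torsor carrying a tower relative to $G$. Once equations for $G$ are chosen, the last datum is a morphism $w:G\to\cY$.

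By induction, (a) and (c) hold for the fibres $T_\xi$ with $\xi\in G$. So the points $w(\xi)$ of $\cY$ have trivial automorphism group schemes. Their deformations therefore have no nontrivial automorphisms, which proves (a). It also follows that their deformation functors are pro-representable. Let $\mathfrak Z$ be the disjoint union of the universal deformation spaces, one for each isomorphism class among the $w(\xi)$. A morphism from a finite $k$-scheme to $\cY$, with closed points in these classes, is the same as a morphism to $\mathfrak Z$. Embed $\mathfrak Z$ in the completion of an affine space at finitely many points.

Now let $C=\A^1$. Then $T$ is described by a list of polynomials:
\begin{itemize}
\item the monic equations $g_m$ of the $G_m$;
\item the monic equations of the parts of the $D_i$ outside $G$;
\item the coordinates of $w|_{G_m}$, represented by polynomials of degree less than $\deg g_m$.
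\end{itemize}
Pullback by a monic $\phi$ composes each polynomial of such a list with $\phi$, and preserves the degree bounds. Conversely, if the whole list lies in $k[\phi]$, then it descends uniquely. The descended coordinates still define a map to $\mathfrak Z$, because $\phi$ is faithfully flat. Hence $T$ is a pullback by $\phi$ exactly when its list lies in $k[\phi]$. Taking $k(\phi_0)$ to be the field generated by the list proves (b).

Suppose $T$ is primitive. Then $k[y]$ is finite and birational over the algebra generated by the list, so this algebra contains $c(y)k[y]$ for some monic $c$. If $y\mapsto y+b$ preserves $T$, with $b$ in an Artin local $k$-algebra, then by the degree bounds it fixes every polynomial in the list. It therefore fixes both $c(y)$ and $yc(y)$, and so $b=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Models over valuation rings}\label{sec:models}

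Let $K$ be a complete algebraically closed field with a valuation $v$ onto $\mathbb R$. Write $R$, $\m$ and $k$ for its valuation ring, maximal ideal and residue field. Extensions of $K$ will be fields of the same kind.

Fix $D\in P(R)$ with admissible generic fibre. A \emph{model} of $D$ is a tower over $R$ that maps to $D$ and has all $t_j\ne0$. Its vertices and fibres are those of its special fibre. Levels whose parameter is a unit can be inserted or deleted freely. So, except when normalising, we assume that all $t_j\in\m$.

We may assume that $C=\A^1=\Spec R[x]$. To see this, choose a function $x$ on an affine neighbourhood of the $D_i$ that separates the points of their special fibres and is \'etale at these points. By (T2), all centres lie over these points. Hensel's lemma, and the compatibility of $C[G,t]$ with \'etale base change, then identify models on $C$ with models on $\A^1$.

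Let $f\in R[x]$ be the monic equation of $\sum D_i$. By a \emph{root} we mean a root of $f$, counted with multiplicity and carrying its colour.

\subsubsection{Coordinates}

Call $y_0=x,y_1,\dots,y_s\in K[x]$ \emph{triangular} if there are integers $d_i\ge1$ and nonzero $\pi_i\in R$ such that, for $0\le i<s$,
\begin{equation}\label{eq:tri}
\pi_iy_{i+1}=y_i^{d_i}+\sum_{a_0<d_0,\dots,a_i<d_i}b_a\,y_0^{a_0}\cdots y_i^{a_i}\qquad(b_a\in R).
\end{equation}
An expression of the form of the right side, with $i=s$ and any $d_s\ge1$, is called \emph{standard}. The monomials in its sum are called \emph{reduced}.

\begin{lemma}\label{lem:coord}
Let $A=R[y_0,\dots,y_s]$, with the $y_i$ triangular.
\begin{itemize}
\item[{\rm(a)}] The ring $A$ is presented by the relations \eqref{eq:tri}. It is free over $R$ on the monomials with $a_i<d_i$ for $i<s$ and $a_s$ arbitrary.
\item[{\rm(b)}] A standard $g$ defines a divisor on $\Spec A$, and $A[y]/(\tau y-g)=A[g/\tau]$ for nonzero $\tau\in R$.
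\item[{\rm(c)}] Suppose a divisor has the same special fibre as a standard $g_0$. Then it is defined by a standard $g$ whose coefficients are congruent to those of $g_0$ modulo $\m$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), which is clear for $s=0$. The basis has one element of each degree in $x$, and $g$ has the same leading term as $y_s^{d_s}$. So $A$ is free over $R[g]$ on the reduced monomials. This gives (b), and also (a) for the ring $A[g/\tau]=A\otimes_{R[g]}R[g/\tau]$.

In (c), the reduced monomials form a basis of the coordinate ring of the divisor, by Nakayama's lemma. Expanding $y_s^{d_s}$ in this basis gives $g$, and $g$ generates the ideal by comparison of ranks.
\end{proof}

The vertices of a model form a tree, once we add a base vertex $o$ at level $0$ with $L_o=\A^1_k$ and with $T_o$ the whole special fibre. For $\xi$ at level $j$, the generic fibre of $C_j$ and the component of its special fibre over $\xi$ together form an affine open set $\Spec A_\xi$, where $A_\xi\subset K[x]$. Here $A_o=R[x]$. If $\eta$ is a child of $\xi$ of weight $m$, then
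\[A_\eta=A_\xi[g/\tau_m],\qquad\tau_m=t_{j+1}^{N/m},\]
where $g$ is a standard equation for the component of the centre at $\eta$. Such a $g$ exists by Lemma~\ref{lem:coord}(c): the ring $A_\xi\otimes k$ is a polynomial ring in the last coordinate over a local Artin ring, so every divisor on its spectrum has a monic equation.

The equations of distinct children of $\xi$ generate the unit ideal. It follows that
\begin{equation}\label{eq:disjoint}
A_\eta A_{\eta'}=K[x]\quad\text{if neither of $\eta,\eta'$ descends from the other.}
\end{equation}

\subsubsection{Subdivision}

The \emph{depth} of level $j$, and of its vertices, is $c_j=N\sum_{i\le j}v(t_i)$.

Given a factorisation $t_j=t't''$ with $t',t''\in\m$, we can \emph{subdivide} level $j$ into two levels. The first has centre $G^j$ and parameter $t'$. The second has the centre defined by the functions $g/t'^{N/m}$, and parameter $t''$. The resulting curve contains $C_j$ as an open subset, and we keep the later centres and the $D_i$. Appending a level with empty centre also counts as a subdivision.

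Thus any $c>0$ can be made a depth. Let $X(c)$ be the union of the $\Spec A_\xi$ over the vertices of depth $c$, glued along $\A^1_K$; if there are none, let $X(c)=\A^1_K$. Two models are \emph{equivalent} if they have the same $X(c)$ for all $c$. Finally, put $e(c)=e_j$ for $c_{j-1}<c\le c_j$, and $e(c)=\deg D$ for $c>c_h$.

\begin{lemma}\label{lem:equiv}
\begin{itemize}
\item[{\rm(a)}] Two models with the same parameters and the same $X(c_j)$ for all $j$ are isomorphic.
\item[{\rm(b)}] Stability and the function $e$ depend only on the equivalence class.
\item[{\rm(c)}] The function $e$ is nondecreasing, and every model is a subdivision of one in which $e$ jumps at each $c_j$. Every model is equivalent to a normalised one. In a normalised model, $Nv(t_i)$ is the length of the interval on which $e=i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The schemes $X(c_j)$ determine the rings $A_\xi$, and by \eqref{eq:disjoint} they determine the tree. Let $A'=A[g/\tau_m]$. Then $\Omega_{A'/A}\cong A'/\tau_m$ determines $v(\tau_m)$, and hence $m$. Also $(g,\tau_m)=A\cap\tau_mA'$. So Lemma~\ref{lem:dil}(b) identifies the two models level by level. Each $D_i$ is the closure of its generic fibre.

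(b) By (a), equivalent models have isomorphic subdivisions, up to scaling the parameters by units. Subdivision does not change $e$. On the special fibre, it replaces an $N_G$-torsor $L$ by the trivial torsor, its zero section, and $L$ over that section. This operation commutes with pullback. It can be undone whenever the second centre is a section and all the divisors on the first torsor lie over it, and this condition descends along pullbacks. So primitivity of the old fibres is unaffected. Each new fibre has a centre of degree one, and so is primitive.

(c) Let $\xi$ be a vertex at level $j$, of length $l_\xi$ and weight $m_\xi$. Its children $\eta$ have lengths $l_\xi d_\eta$ for integers $d_\eta\ge1$. By (T2), we have $m_\xi=\sum_\eta m_\eta d_\eta+u_\xi$, where $u_\xi\ge0$ is the degree of the part of $D$ left on $L_\xi$. Hence
\[e_{j+1}-e_j=\sum_\xi l_\xi\Big(\sum_\eta d_\eta+u_\xi-1\Big)\ge0 .\]
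Since $m_\xi\ge2$, equality forces every $\xi$ to have $u_\xi=0$ and a single child, with $d_\eta=1$ and the same weight $m$. If $g$ is the equation of $\xi$, then this child has equation $g/\tau_m-b$, with $b$ a combination of reduced monomials for $g$. After replacing $g$ by $g-\tau_mb$, levels $j$ and $j+1$ are a subdivision of a single level.

Merging such levels, and deleting empty ones, we reach $1\le e_1<\dots<e_h<\deg D$. To normalise, renumber level $j$ as $e_j$ and insert levels with parameter $1$.
\end{proof}

\subsection{Restriction to discs}

A \emph{disc} is a closed disc $B\subset R$ of positive radius that contains a root. Choose an affine coordinate $z$ identifying $B$ with $R$, and put $\cO_B=R[z]$. Let $n_B$ be the number of roots in $B$, and let $v_B$ be the Gauss valuation of $B$. The \emph{depth} of $B$ is $c(B)=v_B(f)$. We call $B$ \emph{bad} if the colours of its roots do not form a face of $\Sigma$. A \emph{model on $B$} is a model, on $\Spec\cO_B$, of the divisors formed by the roots in $B$.

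\begin{lemma}\label{lem:restrict}
Let $T$ be a model and let $B$ be a bad disc. After subdivision, there is a vertex $\xi$ of depth $c(B)$ such that $A_\xi\subset\cO_B$ and the induced map $\phi_B:\A^1_k\to L_\xi$ is nonconstant. We say that $B$ is \emph{attached} to $\xi$. There is a model $T|_B$ on $B$ with special fibre $\phi_B^*T_\xi$, whose scheme at depth $c$ is
\begin{equation}\label{eq:XB}
X_B(c)=\bigcup_\eta\Spec A_\eta[z],
\end{equation}
where $\eta$ runs over the descendants of $\xi$ of depth $c(B)+c$.

Conversely, every root lying over a vertex $\xi$ belongs to a bad disc attached to $\xi$.
\end{lemma}

\begin{proof}
We descend the tree from $o$. Suppose that $A_\xi\subset\cO_B$. If the induced map $\A^1_k\to L_\xi$ is nonconstant, we stop. Otherwise all roots in $B$ pass through its image point $\eta$. Since $B$ is bad, (T1) and (T3) force $\eta$ to be a child of $\xi$. Its equation $g$ has $v_B(g)>0$. If $v_B(g)\ge v(\tau_m)$, then $A_\eta\subset\cO_B$ and we continue from $\eta$. If not, we subdivide so as to create the ring $A_\xi[g/\tau']$ with $v(\tau')=v_B(g)$. The reduction of $g/\tau'$ on $B$ is nonzero and vanishes at the reductions of the roots, so it is nonconstant, and we stop.

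Let $\xi$ be the vertex reached. Pull back all later curves, centres and divisors along $\Spec\cO_B\to\Spec A_\xi$. This map is an isomorphism on generic fibres. On special fibres, the pullback is restriction to $L_\xi$ followed by $\phi_B^*$. So, inductively, the pulled back centres and divisors are Cartier on both fibres, and they and the curves are flat over $R$. As $R$ is henselian, each of these divisors is the disjoint union of a finite part and a part contained in the generic fibre. Discarding the latter does not change the curves, and gives $T|_B$. Flatness gives \eqref{eq:XB}.

It remains to compute the depth of $\xi$. Suppose $\xi\ne o$, with weight $m$ and equation $g$. Then $\phi_B$ is the reduction of $g/\tau_m$. So $g$ has $\deg\phi_B$ zeros in $B$, while
\begin{equation}\label{eq:nB}
n_B=m\deg\phi_B.
\end{equation}
These two numbers are the rates at which $v_B(g)$ and $v_B(f)$ decrease as $B$ grows. The depth of $\xi$ is that of its parent plus $mv_B(g)$, and $B$ becomes attached to the parent when $v_B(g)$ reaches $0$. Hence the difference between the depth of $\xi$ and $v_B(f)$ stays constant as $B$ grows to $R$, where it is zero.

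For the converse, take the largest disc $B$ about the root with $A_\xi\subset\cO_B$. If all generators of $A_\xi$ had constant reduction on $B$, we could enlarge $B$. So $\phi_B$ is nonconstant. Thus $B$ contains all the colours of $T_\xi$, and is bad by (T2).
\end{proof}

By \eqref{eq:disjoint}, we may let $\eta$ in \eqref{eq:XB} run over all vertices of the given depth. So restriction respects equivalence and is transitive. It also preserves stability, because $\phi_B^*T_\xi$ has the same fibres as $T_\xi$.

\subsection{Uniqueness of stable models}

\begin{proposition}\label{prop:unique}
Any two stable models $T$ and $T'$ of $D$ are equivalent.
\end{proposition}

\begin{proof}
If $R$ is not bad, then neither model has a vertex other than $o$. So assume that $R$ is bad. Say that $T$ and $T'$ \emph{agree} on a bad disc if their restrictions to it are equivalent.

\smallskip\noindent\emph{Step 1: if they agree on every bad disc strictly inside $B$, then they agree on $B$.}
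By transitivity we may take $B=R$. Fix $c>0$ and a residue class, say that of $x=0$. If the colours in this class form a face, then neither model has a vertex over it.

Otherwise, let $A$ be a ring of either model, of depth $c$, over this class. Then $x$ is nilpotent in $A\otimes k$, so $x^d\in\pi A$ for some $d$ and some nonzero $\pi\in\m$. For $0<dv(\epsilon)<v(\pi)$, we have $(x/\epsilon)^d\in\m A$. Hence
\[A\subset A[x/\epsilon]\subset\epsilon^{-d}A,\]
and the special fibre of $A[x/\epsilon]$ is homeomorphic to that of $A$, so is connected.

Agreement on the disc $\epsilon R$ therefore matches the rings $A$ of $T$ with the rings $A'$ of $T'$ in such a way that $A[x/\epsilon]=A'[x/\epsilon]$. One matching occurs for arbitrarily small $v(\epsilon)$. Since $A$ is free over $R$, we get $A'\subset\bigcap_\epsilon\epsilon^{-d}A=A$. By symmetry $A=A'$.

\smallskip\noindent\emph{Step 2: if they agree on $B\ne R$, then they agree on all slightly larger discs.}
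Subdivide so that $T$ and $T'$ have the same parameters and $c(B)$ is a depth. Let $B$ be attached to $\xi$ and $\xi'$. By Lemma~\ref{lem:equiv}(a), we have $T|_B\cong T'|_B$. On special fibres this gives
\[\phi_B^*T_\xi\cong\phi_B'^*T'_{\xi'} .\]
Both $T_\xi$ and $T'_{\xi'}$ are primitive. By Lemma~\ref{lem:luroth}(b), we can identify $L_\xi$ with $L_{\xi'}$ so that $\phi_B=\phi'_B$ and $T_\xi\cong T'_{\xi'}$. By Lemma~\ref{lem:luroth}(a), this isomorphism pulls back to the displayed one.

Let $\eta$ be $\xi$ or one of its descendants, and let $\eta'$ be the corresponding vertex of $T'$. Then $A_\eta[z]=A_{\eta'}[z]$. Moreover, $A_\eta$ and $A_{\eta'}$ have the same image in the reduction of this ring modulo $\m$, namely the coordinate ring of the corresponding component of $T_\xi$. So each of the finitely many generators of $A_{\eta'}$ has the form
\[a+\pi(b_0+b_1z+\dots+b_dz^d),\qquad a,b_i\in A_\eta,\quad\pi\in\m.\]
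This lies in $A_\eta[\epsilon z]$ as soon as $dv(\epsilon)\le v(\pi)$. By symmetry, $A_\eta[\epsilon z]=A_{\eta'}[\epsilon z]$ for all $\eta$ when $v(\epsilon)>0$ is small.

Now $\epsilon z$ is a coordinate on a slightly larger disc $B^+$, which contains the same roots as $B$. The levels of both restrictions to $B^+$ are the levels of $T$ and $T'$ of depth at least $c(B)$. Every vertex has a root over it, so only the rings just considered contribute to \eqref{eq:XB} for $B^+$. Lemma~\ref{lem:equiv}(a) now gives agreement on $B^+$.

\smallskip\noindent\emph{Step 3.}
A bad disc contains two distinct roots, because the generic fibre of $D$ is admissible. So a decreasing chain of bad discs intersects in a bad disc. If the models disagree on every disc in the chain, then by Step~2 they disagree on the intersection. Hence, if they disagree on $R$, there is a minimal disc on which they disagree. This contradicts Step~1.
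\end{proof}

\subsection{Existence of stable models}

There is always at least one model, the \emph{disc model}. Choose depths $c_j$ that include the depth of every bad disc other than $R$ that is the smallest disc containing some two distinct roots. Take as rings of depth $c_j$ the $\cO_B$ with $B$ bad and $c(B)=c_j$. Each is obtained from its parent by a centre of length one through a root in $B$, of weight $n_B$. The radius comes out correctly because $c(B)$ changes at rate $n_B$.

The next lemma is the move of \S\ref{sec:quad} in general.

\begin{lemma}\label{lem:move}
Let $T$ be a model on a bad disc $B\neq R$ whose special fibre is isomorphic to $\phi^*T_0$. Put $d=\deg\phi$ and $m=n_B/d$. Let $v(t)>0$ be small enough, and let $B^+\supset B$ be the disc of depth $c(B)-Nv(t)$. Then there is a model $T^+$ on $B^+$ whose parameters are $t$ followed by those of $T$, and whose first level has a single vertex, of length $d$, weight $m$ and fibre $T_0$.
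\end{lemma}

\begin{proof}
We may take $\phi$ monic. Lift it to a monic $y_0\in R[z]$, so that $z,y_0$ are triangular. Along each branch of $T_0$, choose coordinates $w_0,w_1,\dots$ as follows. Let $w_0$ be the coordinate on the base line. Given $w_0,\dots,w_i$, let $\bar g(w_0,\dots,w_i)$ be the standard equation of the next vertex. Let $w_{i+1}$ be a coordinate on the torsor over this vertex, compatible with the trivialisation of the normal bundle by $\bar g$.

We claim that the part of $T$ above this branch has triangular coordinates $z,y_0,y_1,\dots$, with each $y_i$ reducing to $w_i$, and with equations
\begin{equation}\label{eq:lift}
g(z,y_0,\dots,y_i)\equiv\bar g(y_0,\dots,y_i)\pmod\m
\end{equation}
coefficient by coefficient. Suppose that $y_0,\dots,y_i$ have been found. Lemma~\ref{lem:coord}(c) gives a standard equation $g$, satisfying \eqref{eq:lift}, for the part of the next centre above the given vertex. Let $g/\tau$ be the new coordinate. Its reduction and $w_{i+1}$ are coordinates on the same torsor, for the same trivialisation. So they differ by a function on the special fibre of the centre. Lift this function to a combination $b$ of reduced monomials, and replace $g$ by $g-\tau b$. This preserves \eqref{eq:lift} and the isomorphism class of the model, and now $y_{i+1}=g/\tau$ reduces to $w_{i+1}$. This proves the claim. In the same way, the parts of the $D_i$ left on each component have standard equations satisfying \eqref{eq:lift}.

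Choose $\epsilon$ with $\epsilon^d=t^{N/m}$. Then $n_Bv(\epsilon)=Nv(t)$, so $z^+=\epsilon z$ is a coordinate on $B^+$. The polynomial $\epsilon^dy_0$ is monic in $z^+$ and reduces to $(z^+)^d$. We take it as the equation of the first centre, with weight $m$, so that the first ring is $R[z^+,y_0]$.

In each of the finitely many equations \eqref{eq:lift}, every term involving $z$ has its coefficient in $\m$. If $v(t)$ is small, this remains true after substituting $z=z^+/\epsilon$. The same polynomials are then standard in the coordinates $z^+,y_0,y_1,\dots$, and we use them to define the remaining centres and the $D_i$. Modulo $\m$, they give the constant family $T_0$ over $k[z^+]/(z^+)^d$, so (T1)--(T3) hold. The generic fibres of the $D_i$ are unchanged.
\end{proof}

\begin{proposition}\label{prop:exist}
After an extension of $K$, there is a stable model of $D$.
\end{proposition}

\begin{proof}
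Put $h=\deg D-1$. For any model and $1\le i\le h$, let $\kappa_i$ be the length of the interval on which $e\le i$. For a normalised model, $\kappa_i=Nv(t_1\cdots t_i)$.

We first show that $\kappa=(\kappa_h,\dots,\kappa_1)$ attains a lexicographic minimum among all models over all extensions of $K$. Cover the stack of normalised towers on $\A^1$ smoothly by an affine scheme of finite type on which the $t_j$ are functions. Let $\Spec\Lambda$ be its base change along $D:\Spec R\to P$. Since our valuation rings are strictly henselian, every normalised model over an extension $R'$ comes from a homomorphism $\Lambda\to R'$.

An active level of a normalised tower has a vertex, since $e_j<\deg D$. By (T2), such a tower does not lie over $U$. So the $t_j$ are units in $\Lambda\otimes K$. Consider the multiplicative seminorms on $\Lambda\otimes K$ that extend the absolute value of $K$ and are at most $1$ on $\Lambda$. They form a compact space by Tychonoff's theorem, and it is nonempty because of the disc model. Each such seminorm comes from some $\Lambda\to R'$, and the $v(t_j)$ are continuous real functions on this space. So the minimum is attained.

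Extend $K$, and let $T$ attain the minimum. Suppose that $T_\xi\cong\psi^*T_0$ with $\deg\psi>1$, for some vertex $\xi$ of depth $c>0$. Let $B$ run over the bad discs of depth $c$. By Lemma~\ref{lem:restrict} and \eqref{eq:nB},
\[e(c)=\deg D-\sum_B(n_B-\deg\phi_B).\]
Apply Lemma~\ref{lem:move} to each $T|_B$, with a common $t$. Use $\phi=\psi\circ\phi_B$ if $B$ is attached to $\xi$, which holds for at least one $B$. Use $\phi=\phi_B$ otherwise.

Put $\delta=Nv(t)$. For small $\delta$, the discs $B^+$ are exactly the bad discs of depth $c-\delta$. We can therefore follow the disc model down to depth $c-\delta$, and continue with the models $T^+$. This gives a new model, with function $e^+$ say. Below depth $c$, its centres have the same degrees in each weight as those of $T$, so $e^+=e$ on $(c,\infty)$. On $(c-\delta,c]$ we have
\[e^+=\deg D-\sum_B(n_B-\deg\phi)>e(c).\]
Let $i=e(c)$. Since $e$ and $e^+$ are nondecreasing, no $\kappa_{i'}$ with $i'>i$ has increased. Meanwhile $\kappa_i$ has dropped from at least $c$ to at most $c-\delta$. This contradicts minimality, so $T$ is stable.
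\end{proof}

\subsection{Stability is an open condition}

\begin{lemma}\label{lem:open}
The stable towers form an open substack of $\cT$. If $C=\A^1$ and $\deg D>0$, so do the stable primitive towers.
\end{lemma}

\begin{proof}
We prove both statements by induction on the number $h$ of levels. Over $\Delta_j$, the fibres $T_\xi$ for $\xi\in G^j$ form a family of towers with $h-j$ levels, parametrised by $G^j$; flatness follows from \S\ref{sec:towers} and the fibrewise criterion. By induction, the set of $\xi$ for which $T_\xi$ is not both stable and primitive is closed in $G^j$. Its image in $\Delta_j$ is closed, because $G^j$ is finite. The union of these images is the unstable locus. This proves the first statement.

For the second, fix $d>1$. Let $V$ be a smooth atlas, of finite type and carrying universal centres, for the stable towers whose degrees are $1/d$ times the given ones. Pullback by a monic $\phi$ of degree $d$ with $\phi(0)=0$ defines a morphism from $\A^{d-1}\times V$ to the stack of stable towers. We must show that its image is closed.

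The locus where all $t_j\ne0$ is dense in $\A^{d-1}\times V$. So any point in the closure of the image is the special fibre of a stable model $T$, over some $R$, whose generic fibre is $\phi^*D'$ with $\phi$ and $D'$ defined over $K$. If $\beta$ is a point of $D'$, then all zeros of $\phi-\beta$ are integral. Hence $\phi$ and $D'$ are defined over $R$.

After extending $K$, Proposition~\ref{prop:exist} gives a stable model $T'$ of $D'$. By Proposition~\ref{prop:unique}, the stable model $\phi^*T'$ is equivalent to $T$. In particular, the function $e$ for $T$ is $d$ times that for $T'$, so the two jump at the same depths. By Lemma~\ref{lem:equiv}(c), we may give $T'$ the same parameters as $T$. Then $T\cong\phi^*T'$ by Lemma~\ref{lem:equiv}(a), and the special fibre of $T$ lies in the image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Let $\cN$ be the stack of normalised stable towers on $C$ of degrees $n_1,\dots,n_r$. By Lemma~\ref{lem:open}, it is smooth and of finite type over $\mathcal A=S\times[\A^1/\G_m]^{n-1}$. So it is smooth over $S$, and the $\Delta_j$ pull back to smooth divisors with simple normal crossings. A tower with no active level is just a point of $U$, and we have seen that a normalised tower with an active level does not lie over $U$. Thus the complement of the $\Delta_j$ is the preimage of $U$, is dense, and maps isomorphically to $U$.

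To prove that $\cN\to P$ is separated and proper, it suffices to check the valuative criteria for discrete valuation rings whose generic point maps into this dense open set. In the existence part, the valuation ring may be extended \cite[Tag 0CQL]{Stacks}. Embed such a ring in a ring $R$ as in \S\ref{sec:models}.

Existence follows from Proposition~\ref{prop:exist} and Lemma~\ref{lem:equiv}. For uniqueness, two normalised stable models are equivalent by Proposition~\ref{prop:unique}. Their parameters then agree up to units, by Lemma~\ref{lem:equiv}(c). So they are isomorphic in $\cN(R)$, by Lemma~\ref{lem:equiv}(a). The diagonal of $\cN$ is affine, so this isomorphism is unique and is defined over the original ring.

The diagonal is now proper and affine, hence finite. By Lemma~\ref{lem:luroth}(a), each stabiliser embeds in $\G_m^{n-1}$, and so is diagonalisable.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

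We use Bergh's destackification theorem \cite[Theorem 1.2]{Bergh}. It applies to a smooth, finitely presented stack over a quasi-compact scheme $S$, with finite inertia and diagonalisable stabilisers, together with an ordered list of smooth divisors with simple normal crossings. It provides a sequence of blow-ups in smooth centres and root constructions along boundary divisors. At the end, the coarse space is smooth over $S$, and the images of the strict transforms and exceptional divisors are smooth with simple normal crossings. The sequence is functorial for smooth stabiliser-preserving morphisms.

Apply this to $\cN$ and the nonempty $\Delta_j$, and let $Y$ be the resulting coarse space. It is proper over $P$. Functoriality for $U\to\cN$ and $U\to S$ shows that nothing is changed over $U$. The group $\Gamma$ acts on $\cN$ by permuting the $D_i$, and it preserves each $\Delta_j$. By functoriality, it acts on $Y$ and preserves each divisor in the final list.\qed

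\section{Proof of Theorem~\ref{thm:zeta}}\label{sec:zeta}

Take $S=\Spec\Z$ and $C=\PP^1$, and let $\Sigma$ have no edges. For $\gamma\in\Gamma$, a superscript $\gamma$ denotes the unramified twist over $\cO$ in which Frobenius permutes the colours by $\gamma$. Put
\[Z_\gamma(F)=\int_{P^\gamma(\cO)}\prod_{i<j}|\Res(f_i,f_j)|^{s_{ij}},\]
where the $f_i$ are primitive and each residue disc has volume $1$. We need two cases:
\begin{itemize}
\item[(i)] $\gamma=1$, and the $u_{ij}=q^{-s_{ij}}$ are variables;
\item[(ii)] $\gamma$ is arbitrary and all $s_{ij}=1$, in which case we set $u_{ij}=1/X$ throughout.
\end{itemize}

\subsection{Denef's formula at every prime}

Group the connected components of each boundary divisor of $Y$ into $\gamma$-orbits. Call the resulting smooth divisors $E_a$, and put $E_I=\bigcap_{a\in I}E_a$, with $E_\emptyset=Y$. Each $E_I$ is smooth and proper over $\Z$ of relative dimension $n-|I|$, or is empty.

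The divisors of the resultants, and of the Jacobian of $Y\to P$, are supported on the $E_a$. So on each residue disc of $Y^\gamma(\cO)$, the integrand times the Jacobian is $\prod|y_a|^{\lambda_a-1}$, where the $y_a$ are coordinates defining the $E_a$ through that disc. Here $q^{\lambda_a}=M_a(q,u)$ for a Laurent monomial $M_a(X,u)$ that does not depend on $F$. The average of $|y|^{\lambda-1}$ over the maximal ideal is $(q-1)/(q^\lambda-1)$. Summing over residue discs, as in \cite{Denef,DM}, we obtain
\begin{equation}\label{eq:denef}
Z_\gamma(F)=\sum_I\#E_I^\gamma(\F_q)\prod_{a\in I}\eta_a(q,u),\qquad\eta_a=\frac{X-M_a}{M_a-1}.
\end{equation}
Note that $\eta_a(1/X,1/u)=X^{-1}\eta_a(X,u)$.

Choose a prime $\ell>n$ not dividing $q$, and let $\chi$ be the inverse of the $\ell$-adic cyclotomic character. For $g\in\operatorname{Gal}(\overline\Q/\Q)$, set
\[\mathcal Z_\gamma(g;u)=\sum_I\tr\big(\gamma g\mid H^*(E_{I,\overline\Q},\Q_\ell)\big)\prod_{a\in I}\eta_a(\chi(g),u),\]
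where the trace is alternating. Identities involving $\mathcal Z_\gamma$ are understood with denominators cleared.

The trace formula, Poincar\'e duality, and smooth and proper base change hold for smooth proper algebraic spaces; see \cite{BE}. So the cohomology groups are unramified outside $\ell$. By \eqref{eq:denef}, the value of $\mathcal Z_\gamma$ at a geometric Frobenius for $\F_q$ is $Z_\gamma(F)$. Poincar\'e duality gives
\begin{equation}\label{eq:dual}
\mathcal Z_\gamma(g^{-1};1/u)=\chi(g)^{-n}\,\mathcal Z_{\gamma^{-1}}(g;u).
\end{equation}

\subsection{Large primes}

The next lemma is proved by expanding the roots, as in \cite{Yin}.

\begin{lemma}\label{lem:tame}
For each $b\in(\Z/N\Z)^\times$, there is a rational function $W_{\gamma,b}$ over $\Q$ such that $Z_\gamma(\F_p((\pi)))=W_{\gamma,b}(p,u)$ for all large primes $p\equiv b\pmod N$.
\end{lemma}

\begin{proof}
Let $p>n$ and $H=\prod S_{n_i}$. Outside a set of measure zero, the $n$ roots are distinct and defined over $\overline\F_p((\pi^{1/N}))$. They can be ordered, compatibly with the colours, in $|H|$ ways. A generator of tame inertia then permutes them by some $\iota\in H$, and Frobenius permutes them by some $\theta$ in a fixed coset of $H$. The pair $(\iota,\theta)$ satisfies the tame relation, which depends only on $p$ modulo $N$. It suffices to treat the ordered tuples $\alpha$ with a given pair.

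Expand $\alpha=\sum_{j\ge0}a_j\pi^{j/N}$, using the coordinate $1/x$ near infinity. Then $a_0$ ranges over a product of sets $\PP^1(\F_{p^d})$. For $j\ge1$, the vector $a_j$ ranges over an $\F_p$-form of the $\zeta_N^j$-eigenspace of $\iota$ on $\overline\F_p^{\,n}$. The measure pulled back from $P^\gamma(\cO)$ is the product of counting measure on $a_0$ and the uniform probability measures on the other $a_j$, multiplied by a Jacobian. This Jacobian is the product of the distances between roots of the same colour, times a rational power of $p$ whose exponent depends only on $\iota$.

Let $\Pi_j$ be the partition recording which roots agree up to and including order $j$. These partitions are stable under $\iota$ and $\theta$, and they determine the integrand and the Jacobian. Fix a stable partition $\Pi$. The number of $a_0$ that are constant on its blocks is a product of factors $p^d+1$, determined by $\iota$, $\theta$ and $\Pi$. For $j\ge1$, the number of such $a_j$ is a power of $p$, with exponent determined by $\iota$, $\Pi$ and $j$ modulo $N$. By M\"obius inversion, the probability of passing from $\Pi_{j-1}$ to $\Pi_j$ is a polynomial in $1/p$, periodic in $j$.

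The partition changes fewer than $n$ times. So the integral is a finite sum of products of geometric series. The total exponents of $p$ and $u$ in its terms are integers, since the Jacobian is that of an analytic map over $\F_p((\pi))$ and the resultants lie in an unramified extension.
\end{proof}

\subsection{All primes}

Let $b(g)$ be the inverse of the cyclotomic character modulo $N$. By Lemma~\ref{lem:tame}, the identity
\[\mathcal Z_\gamma(g;u)=W_{\gamma,b(g)}(\chi(g),u)\]
holds at the Frobenius elements of all large primes. By the Chebotarev density theorem and continuity, it holds for all $g$.

Now multiply $g$ by elements of the inertia groups at the primes up to $n$. This changes $b(g)$ arbitrarily and leaves $\chi(g)$ fixed. It also leaves $\mathcal Z_\gamma(g;u)$ fixed, because the $E_I$ have good reduction at those primes. Hence all the $W_{\gamma,b}$ equal one function $W_\gamma$, and $Z_\gamma(F)=W_\gamma(q,u)$ for every $F$.

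In both cases (i) and (ii) we have $W_\gamma=W_{\gamma^{-1}}$, since $\gamma$ is conjugate to its inverse in $\Gamma$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:fe}
W_\gamma(1/X,1/u)=X^{-n}W_\gamma(X,u).
\end{equation}
In case (i), dividing by $\#P(\F_q)=\prod_i(1+q+\dots+q^{n_i})$ proves Theorem~\ref{thm:zeta}(a).

For part (b), let $\sigma'=(d_1^{e_1}\cdots d_t^{e_t})$ be a splitting type of degree $n$. Take $\sum d_j$ colours. Let $\gamma$ have cycles of lengths $d_j$, and give degree $e_j$ to the colours in the $j$-th cycle. Multiplication $P^\gamma\to\PP^n$ has Jacobian $\prod_{i<j}\Res(f_i,f_j)$, by the Sylvester determinant (see \cite[\S2.4]{BCFG}). So in case (ii), $Z_\gamma(F)$ is the integral over $\PP^n(\cO)$ of the number of preimages.

A preimage of a separable form of type $\sigma$ is a colouring of its roots that has the prescribed degrees, is constant on inertia orbits, and takes Frobenius to $\gamma$. A factor of type $d^e$ contributes $d$ inertia orbits of size $e$, permuted cyclically by Frobenius. The number $a(\sigma',\sigma)$ of colourings is therefore independent of $F$, and
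\begin{equation}\label{eq:linear}
Z_\gamma(F)=(1+q+\dots+q^n)\sum_\sigma a(\sigma',\sigma)\,\rho(n,\sigma;F).
\end{equation}
We have $a(\sigma',\sigma')>0$. If $\sigma\ne\sigma'$ and $a(\sigma',\sigma)\ne0$, then $\sigma$ has more inertia orbits than $\sigma'$. So the matrix $a$ is triangular and invertible over $\Q$. Solving \eqref{eq:linear} for the densities, and applying \eqref{eq:denef} and \eqref{eq:fe}, proves Theorem~\ref{thm:zeta}(b).\qed

\end{document}
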